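\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\gam}{\gamma}
\newcommand{\Gam}{\Gamma}
\newcommand{\Del}{\Delta}
\newcommand{\conj}{\overline}
\newcommand{\mc}{\mathcal}

\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\df}{def}

\title{Finiteness of complex hyperbolic lattices in one-parameter families}
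\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Complex hyperbolic triangle groups with given angles form a curve of representations, and Stover proved finiteness theorems for the arithmetic lattices among them. We prove a finiteness theorem that assumes neither arithmeticity nor a bound on the trace field, and that applies to every finitely generated group in every dimension $n \geq 2$. If a curve of representations contains a quasi-isometric embedding and an arc of irreducible unitary representations, then each compact part of it contains only finitely many nonuniform lattices of $\U(n,1)$. Moreover, all but finitely many of the uniform lattices there are compact at a fixed positive proportion of their archimedean places. The proof combines Hodge theory with the geometry of numbers and uses no fundamental domains.
\end{abstract}


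\section{Introduction}\label{intro}

Mostow found the first nonarithmetic lattices in $\PU(2,1)$ by fixing three complex reflections up to one free parameter, the angular invariant, and searching the resulting curve of groups \cite{Mostow}. Later examples came from similar searches \cite{DPP}. Whether $\PU(n,1)$ contains infinitely many commensurability classes of nonarithmetic lattices is open for every $n \geq 2$. A basic case of this question is whether a single curve of groups can contain infinitely many lattices.

For $n = 1$ it can, as the triangle groups of signature $(2,3,r)$ show, although only finitely many of these are arithmetic by Takeuchi's theorem \cite{Takeuchi}. Stover carried Takeuchi's method over to complex hyperbolic triangle groups \cite{Stover}. He showed, for example, that finitely many of them are nonuniform arithmetic lattices with rational angular invariant. The method rests on the definiteness of the Galois conjugates of an arithmetic group, so it says nothing about nonarithmetic lattices.

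Without arithmeticity there are two difficulties. The degree of the trace field may be unbounded, and lattices might accumulate at a geometrically infinite group, as they do in $\PSL_2(\C)$. The usual way to exclude such limits is to construct fundamental domains, one family at a time. This paper gives an arithmetic argument that excludes them for nonuniform lattices in a large class of families at once.

Let $\Del$ be a finitely generated group with word length $|\cdot|$, and fix $n \geq 2$ and $m \geq 1$. Let $X$ be the affine variety over $\Q$ of characters of representations $\Del \to \GL_{n+1}(\C)$ whose determinants are $m^{th}$ roots of unity. We call $\chi \in X(\C)$
\begin{itemize}
\item a \emph{lattice character} if it comes from a homomorphism of $\Del$ onto a lattice in $\U(n,1)$, which need not be injective;
\item \emph{definite} if it comes from an irreducible representation into $\U(n+1)$;
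\item \emph{undistorted} if its semisimple representation $\rho$ satisfies $\log \|\rho(\gam)\| \geq a|\gam| - b$ for some $a, b > 0$ and all $\gam \in \Del$.
\end{itemize}
For instance, the inclusion of an irreducible convex cocompact group is undistorted. A lattice character $\chi$ has finitely many Galois conjugates, and we write $\df(\chi)$ for the proportion of them that are definite. This is $1 - 1/d$ for an arithmetic lattice with adjoint trace field of degree $d$, and it is $0$ for every nonuniform lattice. Our main result, proved in $\S$\ref{proof}, is the following.

\begin{thm}\label{main}
Let $C \subset X$ be a curve that is defined and irreducible over $\Q$. Suppose that $C(\C)$ contains an undistorted character and an arc of definite characters. Then for every compact set $B \subset C(\C)$ there is a $\delta > 0$ such that only finitely many lattice characters $\chi \in B$ have $\df(\chi) < \delta$. In particular, $B$ contains only finitely many characters of nonuniform lattices.
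\end{thm}

The curve need not be irreducible over $\C$, so each hypothesis may be checked on any Galois conjugate of a given family. Neither hypothesis refers to the lattices being counted. The conclusion runs opposite to Takeuchi's: he bounds the groups with as many definite conjugates as possible, while Theorem \ref{main} bounds those with few.

In $\S$\ref{finiteness} we apply this to reflection groups. A \emph{complex hyperbolic $(p,q,r)$-triangle group} is generated by complex reflections of order two in the sides of a triangle with angles $\pi/p$, $\pi/q$, $\pi/r$.

\begin{thm}\label{triangle}
Let $3 \leq p \leq q \leq r$ be integers, not all equal to $3$. Suppose that $1/p < 1/q + 1/r$, or that the Gram matrix of the real hyperbolic triangle with these angles has a definite Galois conjugate. Then only finitely many angular invariants, rational or not, give a complex hyperbolic $(p,q,r)$-triangle group that is a nonuniform lattice.
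\end{thm}

By \cite{WM, CC}, the second alternative fails for at most eleven triples. For equilateral triangles the angle can be allowed to vary.

\begin{cor}\label{equilateral}
As $p \geq 4$ and the angular invariant vary, only finitely many complex hyperbolic $(p,p,p)$-triangle groups are nonuniform lattices.
\end{cor}

Six compact hyperbolic Coxeter simplices of dimension at least three have a cyclic diagram, five in dimension three and one in dimension four. Each deforms to a circle of groups generated by complex reflections.

\begin{thm}\label{simplex}
Each of these six families contains only finitely many nonuniform lattices of $\U(3,1)$ or $\U(4,1)$.
\end{thm}

One would like to prove that only finitely many complex hyperbolic triangle groups are lattices at all, and we fall short of that. Uniform lattices with a positive proportion of definite conjugates are not excluded. Triangles with an ideal vertex are not covered, and for generators of higher order we do not verify the existence of an undistorted character. The obstruction in the uniform case is explained at the end of the paper.

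For triangle groups, Schwartz's conjecture \cite{Schwartz} describes exactly which parameters are discrete and faithful. Where it is known it gives much finer information than we do; see \cite{PWX, GP} and the references there. We do not use it.

Our argument has two sources. The first is that Galois conjugates of a complex hyperbolic lattice are integral and underlie variations of Hodge structure \cite{Simpson, EG, BU, BFMS}. The Schwarz lemma then bounds the conjugates of a trace, an idea used by Deligne \cite{Deligne} and familiar from modular embeddings of Fuchsian groups \cite{CW}. The second is the capacity theory of Fekete and Rumely \cite{Fekete, Rumely}. The new step is to combine these into a \emph{lower} bound for displacement in a limit of lattices, which forces the limit to be convex cocompact.


\section{Complex hyperbolic triangle and simplex groups}\label{groups}

Throughout, $N = n+1$. For $\gam \in \Del$, let $P_\gam$ be the function $\chi \mapsto \chi(\gam)$ on $X$. Finitely many of these generate the coordinate ring of $X$. An automorphism $\sigma$ of $\C$ acts on $X(\C)$ by $\chi \mapsto \sigma \circ \chi$.

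Define an antiholomorphic involution $\iota$ of $X(\C)$ by $(\iota\chi)(\gam) = \conj{\chi(\gam^{-1})}$, and let $H$ be its fixed set. An irreducible character lies in $H$ exactly when its representation preserves a nondegenerate hermitian form, which is then unique up to a real scalar.

\begin{lem}\label{open}
The definite characters form an open subset of $H$.
\end{lem}

\begin{proof}
Suppose that $\chi_j \in H$ converge to the character of an irreducible unitary representation $\rho$. Since $\rho$ is irreducible, for large $j$ the $\chi_j$ are characters of irreducible representations $\rho_j \to \rho$. Let $h_j$ be a $\rho_j$-invariant hermitian form of norm one. Every limit of the $h_j$ is nonzero and $\rho$-invariant, hence definite. So $h_j$ is definite for large $j$.
\end{proof}

We now describe the families in Theorems \ref{triangle} and \ref{simplex}. Let $\Del$ be the Coxeter group on generators $s_1, \dots, s_N$ whose diagram is a cycle with finite labels $m_1, \dots, m_N \geq 3$, and set $a_j = 2\cos(\pi/m_j)$. For $u \in \C^\times$, let $G(u)$ be the matrix with diagonal entries $2$, with
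\[
G_{j,j+1} = G_{j+1,j} = -a_j \quad (j < N), \qquad G_{N,1} = -a_N u, \qquad G_{1,N} = -a_N u^{-1},
\]
and with all other entries zero. The products $G_{jk}G_{kj}$ do not depend on $u$, so
\[
\rho_u(s_j) z = z - (G(u) z)_j \, e_j
\]
defines a representation of $\Del$ with determinants $\pm 1$. It is irreducible when $G(u)$ is invertible. Let $\chi_u$ be its character. Expanding the product of reflections gives
\begin{equation}\label{cycle}
\chi_u(s_1 \cdots s_N) = b + a_1 \cdots a_N \, u, \qquad \chi_u(s_N \cdots s_1) = b + a_1 \cdots a_N \, u^{-1},
\end{equation}
where $b \in \Z[a_1^2, \dots, a_N^2]$. Thus the Zariski closure over $\Q$ of the $\chi_u$ is an irreducible curve $C_\Del \subset X$. It also contains the characters built in the same way from the matrices $G^\sigma(u)$, in which each $a_j$ is replaced by $\sigma(a_j)$.

When $|u| = 1$, the matrix $G(u)$ is hermitian and $\rho_u$ preserves it. If its signature is $(n,1)$, then $\rho_u(s_j)$ is the complex reflection of order two with polar vector $e_j$, and consecutive walls meet at angle $\pi/m_j$. Every configuration of walls with these angles and linearly independent polar vectors arises in this way, after rescaling the polar vectors. For $N = 3$ these are the complex hyperbolic triangle groups, and the angular invariant $\psi$ satisfies $\real u = -\cos\psi$.


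\section{Galois conjugates of lattices in $\U(n,1)$}\label{conjugates}

Normalize the metric on $\mathbf H_\C^n$ so that $d(o, go) = \log\|g\|$ for $g \in \U(n,1)$, where $o$ is the origin. The translation length of $g$ is then $\log r(g)$, where $r(g)$ is the spectral radius. We need the following known results, valid for $n \geq 2$.

\begin{thm}\label{known}
Let $\Gam < \U(n,1)$ be a lattice whose determinants are $m^{th}$ roots of unity.
\begin{enumerate}
\item \textup{(\cite{Weil, GR})} $H^1(\Gam, \mathfrak{sl}_N(\C)) = 0$ for the adjoint action.
\item \textup{(\cite[Theorem 1.5]{BFMS}; see also \cite{EG, BU})} $\Tr \Ad \gam$ is an algebraic integer for every $\gam \in \Gam$.
\item \textup{(\cite{Simpson, Mochizuki, BU})} There is a torsion-free normal subgroup $\Gam_1$ of finite index such that, for every automorphism $\sigma$ of $\C$, the representation $\gam \mapsto \sigma(\gam)$ of $\Gam_1$ underlies a polarized complex variation of Hodge structure on $\Gam_1 \backslash \mathbf H_\C^n$.
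\end{enumerate}
\end{thm}

The deduction of the third statement from the first, including the nonuniform case, is recalled in \cite[$\S$2.2]{HZ}.

\begin{prop}\label{domination}
There is a constant $A = A(n)$ with the following property. Let $\chi$ be the character of a homomorphism $\rho$ of $\Del$ onto a lattice $\Gam$ as above.
\begin{enumerate}
\item The values of $\chi$ are algebraic integers.
\item Every Galois conjugate $\chi'$ of $\chi$ lies in $H$, and
\[
|\chi'(\gam)| \leq N \, r(\rho(\gam))^A \qquad \text{for all } \gam \in \Del.
\]
\item If $\Gam$ is nonuniform, then no Galois conjugate of $\chi$ is definite.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\lambda_1, \dots, \lambda_N$ be the eigenvalues of $g \in \Gam$. All powers of $\Ad g$ have integral trace, so the ratios $\lambda_j/\lambda_k$ are algebraic integers. Hence so is $\lambda_j^N = \det(g) \prod_k \lambda_j/\lambda_k$. This proves \emph{1}. A nonuniform lattice contains a nondiagonalizable element, and its Galois conjugates are nondiagonalizable too. This proves \emph{3}.

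For \emph{2}, fix $\sigma$ and pull the variation in Theorem \ref{known} back to $\mathbf H_\C^n$. We obtain a hermitian form $h$ on $\C^N$ and a Hodge decomposition of $\C^N$ for each $z \in \mathbf H_\C^n$. The group $\sigma(\Gam_1)$ is irreducible by Borel density, so the decomposition is unique up to a shift of indices \cite[Proposition 1.13]{Deligne}.

An element $g \in \Gam$ acts holomorphically and normalizes $\Gam_1$, so it transports our variation to another one on the same local system with the same Hodge numbers. The shift is therefore zero, and $\sigma(g)$ multiplies $h$ by a positive scalar. That scalar is $1$, since $|\det \sigma(g)| = 1$. Thus $\sigma \circ \chi \in H$, and the Hodge norms $\|\cdot\|_z$ are equivariant for all of $\Gam$.

A period domain has negative holomorphic sectional curvature in horizontal directions \cite[$\S$9]{GS}. Applying the Ahlfors--Schwarz lemma on each complex hyperbolic line bounds the derivative of the period map, and gives
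\[
\|v\|_z \leq e^{A \, d(z,w)} \|v\|_w \qquad (v \in \C^N, \ z, w \in \mathbf H_\C^n).
\]
Here $A$ depends only on the Hodge numbers. These have no gaps by irreducibility, so they range over a finite set up to shift, and we can take $A = A(n)$. Let $v$ be an eigenvector of $\sigma(g)$ with eigenvalue $\lambda$. Then
\[
|\lambda|^k \|v\|_o = \|v\|_{g^{-k} o} \leq \|g^k\|^A \|v\|_o.
\]
Letting $k \to \infty$ gives $|\lambda| \leq r(g)^A$.
\end{proof}


\section{Integral functions on a curve}\label{data}

This section contains the main estimate, which involves no geometry. Let $Y$ be a smooth affine curve that is irreducible over $\Q$. The complex points of its smooth completion form $e$ compact Riemann surfaces, which we call the \emph{components}. The Galois group permutes them transitively. For $P \in \Q[Y]$, let $\deg P$ be the total number of poles of $P$ on all components, counted with multiplicity. When it is positive, it equals $[\Q(Y) : \Q(P)]$. We write $\|P\|_E$ for the supremum of $|P|$ on a set $E$.

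Let $O_1, O_2, \dots$ be distinct Galois orbits of algebraic points, all contained in one compact subset of $Y(\C)$. Assume that the uniform probability measures $\mu_i$ on $O_i$ converge weakly to a measure $\mu$, and let $K$ be its support. Then $K$ is stable under complex conjugation, and each component has mass $1/e$.

Call $P \in \Q[Y]$ \emph{integral} if its values on every $O_i$ are algebraic integers. We assume that some integral function $T$ has positive degree.

\begin{lem}\label{Fekete}
Every nonzero integral function $P$ satisfies $\|P\|_K \geq 1$. Moreover, $K$ meets each component in a nonpolar set.
\end{lem}

\begin{proof}
For large $i$ the function $P$ has no zero on $O_i$, so the product of its values there is a nonzero integer. Hence $\int \log|P| \, d\mu_i \geq 0$. Since $\log|P|$ is upper semicontinuous, $\int \log|P| \, d\mu \geq 0$, which gives the first claim.

The measure $\nu_i = T_*\mu_i$ is uniform on a complete set of conjugates of an algebraic integer, say of degree $d_i$. These sets are uniformly bounded and each occurs for only finitely many $i$, so $d_i \to \infty$. Discriminants are nonzero integers, and therefore
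\[
\iint \max(\log|x-y|, -L) \, d\nu_i(x) \, d\nu_i(y) \geq -L/d_i \qquad (L > 0).
\]
Let $i \to \infty$ and then $L \to \infty$. We see that $T_*\mu$ has finite logarithmic energy, so it gives no mass to polar sets. For each component $S$, the set $T(K \cap S)$ has mass at least $1/e$. It is therefore nonpolar, and so is $K \cap S$.
\end{proof}

\begin{lem}\label{BW}
For each $y \in Y(\C)$ there is a constant $b_y \geq 0$ such that
\[
|P(y)| \leq \exp(b_y \deg P) \, \|P\|_K \qquad \text{for all } P \in \Q[Y].
\]
\end{lem}

\begin{proof}
This is the Bernstein--Walsh inequality; compare \cite[$\S$5.5]{Ransford}. We can assume that $y \notin K$ and $P \neq 0$. Let $S$ be the component containing $y$, and let $\Omega$ be the connected component of $S \smallsetminus K$ containing $y$. By Lemma \ref{Fekete}, $\Omega$ has a Green function $g$. If $P$ has a pole of order $n_x$ at $x$, then the maximum principle gives
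\[
\log|P| - \sum_{x \in \Omega} n_x \, g(\cdot, x) \leq \log\|P\|_K \quad \text{on } \Omega.
\]
Take for $b_y$ an upper bound for $g(y,x)$ over the finitely many punctures $x \in \Omega$.
\end{proof}

The bound $\|P\|_K \geq 1$ need not improve with the degree. If the $O_i$ consist of roots of unity, for instance, then $K$ is the unit circle and $\|z^k\|_K = 1$. The next result says that adding any arc to $K$ makes the bound exponential. It expresses the strict monotonicity of capacity in the theory of \cite{Rumely}, and we give a direct proof.

\begin{prop}\label{capacity}
Let $I \subset Y(\C)$ be a compact arc disjoint from $K$, lying in a component $S$ for which $S \smallsetminus K$ is connected. Then there is a $c > 0$ such that every nonzero integral function $P$ satisfies
\[
\log \|P\|_{K \cup I} \geq c \deg P.
\]
\end{prop}

\begin{proof}
We first construct many functions that are much smaller on $K$ than on $I$. Fix $s \in I$, and let $\ell$ be the number of punctures on $S$. For each such puncture $x$, Runge's theorem provides a meromorphic function $\varphi_x$ on $S$, with a pole only at $x$, such that $|\varphi_x| \leq 1/2$ on $K \cap S$ and $|\varphi_x(s)| > 1$. This is where we use that $S \smallsetminus K$ is connected. Extend $\varphi_x$ by zero to the other components. Shrinking $I$ only strengthens the claim, so we can assume that $|\varphi_x| \geq 1$ on $I$ for every $x$.

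Let $a$ bound the orders of the poles of the $\varphi_x$. Each $\varphi_x(I)$ is a nondegenerate continuum. By the Bernstein--Walsh inequality in the plane, there is an integer $b \geq 1$ with
\[
\sup_{|z| \leq 1/2} |g(z)| \leq 2^{b \deg g} \, \|g\|_{\varphi_x(I)}
\]
for all $g \in \C[z]$ and all $x$. For $M \geq 1$, define
\[
W_{x,M} = \big\{ \varphi_x^{(b+1)M} g(\varphi_x) \ : \ g \in \C[z], \ \deg g < M \big\}.
\]
This space has complex dimension $M$. Its elements have a pole of order at most $a(b+2)M$ at $x$, have no other poles, and satisfy
\begin{equation}\label{small}
\|f\|_K \leq 2^{-M} \|f\|_I.
\end{equation}
We will prove the proposition with
\[
\beta = \frac{1}{e \ell a (b+2)}, \qquad c = \beta^2 \log 2.
\]

Let $P$ be a nonzero integral function of degree $d$, and set $R = \|P\|_{K \cup I}$. Then $R \geq 1$ by Lemma \ref{Fekete}, so we can assume that $d > 0$. Suppose that $\log R < cd$. We will build a nonzero integral function that contradicts Lemma \ref{Fekete}.

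Let $\mc R$ be the integral closure of $\Q[P]$ in $\Q(Y)$. It is a free $\Q[P]$-module of rank $d$ contained in $\Q[Y]$. Choose a basis $Q_1, \dots, Q_d$. After multiplying by a positive integer, we can assume that each $Q_j$ is integral over $\Z[P]$. Then every element of $\sum_j \Z[P] Q_j$ is an integral function.

The ring $\mc R \otimes \C$ consists of all meromorphic functions on the union of the components whose poles lie among those of $P$. Write such a function as $f = \sum_j F_j(P) Q_j$ with $F_j \in \C[z]$. If $Q_j^*$ is the dual basis for the trace form of $\Q(Y)/\Q(P)$, then for generic $z$,
\[
F_j(z) = \sum_{P(y) = z} f(y) \, Q_j^*(y).
\]
Hence there is an integer $k_0 \geq 0$, independent of $f$ and $k$, such that $\deg F_j \leq k + k_0$ whenever $f/P^k$ is bounded near the poles of $P$.

Let $k$ be large. Let $V$ be the complex vector space with basis
\[
P^t Q_j \qquad (0 \leq t \leq k + k_0, \ 1 \leq j \leq d),
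\]
and let $D = d(k + k_0 + 1)$ be its dimension. Since $P$ has $d/e$ poles on $S$, it has a pole of order at least $d/(e\ell)$ at some puncture $x \in S$. Put $M = \lfloor \beta d k \rfloor$. Then $a(b+2)M \leq kd/(e\ell)$, so the previous paragraph shows that $W = W_{x,M}$ is contained in $V$.

Normalize volume on $V$ so that the $\Z[\sqrt{-1}]$-span of the basis has covolume one. Consider the symmetric convex sets
\[
\mc A = \{ f \in V : \|f\|_{K \cup I} \leq 1/2 \}, \qquad \mc B = \{ f \in V : \|f\|_K \leq 1/2 \}.
\]
They are compact because $K$ is infinite on each component. If $q \geq 1$ bounds every $\|Q_j\|_{K \cup I}$, then $\mc A$ contains the polydisc of radius $(2qDR^{k+k_0})^{-1}$. Thus
\[
\vol(\mc A) \geq (2qDR^{k+k_0})^{-2D}.
\]
By \eqref{small} and convexity,
\[
\mc B \supseteq \tfrac12 \big( \mc A + 2^M (\mc A \cap W) \big).
\]
Every translate of $W$ that meets $\mc A$ meets $\mc A + 2^M(\mc A \cap W)$ in a set containing a translate of $2^M(\mc A \cap W)$. Among the slices of $\mc A$ parallel to $W$, the central one has the largest volume by the Brunn--Minkowski inequality. Since $W$ has real dimension $2M$, integration over $V/W$ gives
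\[
\vol(\mc B) \geq 4^{-D} \, 4^{M^2} \vol(\mc A).
\]
As $k \to \infty$ with $P$ fixed, we conclude that
\[
\log \vol(\mc B) \geq 2 k^2 d \, (cd - \log R) - O(k \log k).
\]
The leading coefficient is positive, so $\vol(\mc B) > 4^D$ for large $k$.

By Minkowski's theorem, $\mc B$ contains a nonzero element $f = f_1 + \sqrt{-1}\, f_2$, where $f_1$ and $f_2$ are integer combinations of the basis. Both are integral functions. They are defined over $\Q$, so
\[
f_1(y) - \sqrt{-1}\, f_2(y) = \conj{f(\conj y)}.
\]
Since $K$ is stable under complex conjugation, $\|f_1\|_K \leq 1/2$ and $\|f_2\|_K \leq 1/2$. One of $f_1, f_2$ is nonzero, which contradicts Lemma \ref{Fekete}.
\end{proof}


\section{Proof of Theorem \ref{main}}\label{proof}

We use two standard facts about the Gromov hyperbolic space $\mathbf H_\C^n$.

\begin{lem}[\cite{BF} Theorem 1.4]\label{Bochi}
There is a constant $\kappa = \kappa(n)$ with the following property. Let $\Sigma$ be a finite set of isometries of $\mathbf H_\C^n$ containing the identity. If every product of two elements of $\Sigma$ has translation length at most $L$, then some point is moved at most $L + \kappa$ by every element of $\Sigma$.
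\end{lem}

\begin{lem}\label{stable}
The homomorphisms $\Del \to \U(n,1)$ whose orbit maps are quasi-isometric embeddings form an open set.
\end{lem}

Lemma \ref{stable} is the local-to-global principle for quasigeodesics \cite[Chapter 3]{CDP}, applied to geodesic words in $\Del$.

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{domination}(3), the second assertion follows from the first. Suppose that the first fails. Then there are distinct lattice characters $\chi_i \in B$ with $\df(\chi_i) \to 0$. Let $\rho_i : \Del \to \U(n,1)$ be the corresponding homomorphisms. We pass to subsequences freely.

For each $\gam$, the traces of the first $N$ powers of $\rho_i(\gam)$ are bounded, so its translation length is bounded. By Lemma \ref{Bochi}, we can conjugate the $\rho_i$ so that they converge to a homomorphism $\rho_\infty : \Del \to \U(n,1)$. We will show that $\rho_\infty$ is a quasi-isometric embedding.

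Let $Y$ be the normalization of $C$. We can assume that the $\chi_i$ are smooth points of $C$ with distinct Galois orbits $O_i$, which we regard as subsets of $Y(\C)$. By Proposition \ref{domination}(2), the $O_i$ lie in a fixed compact set. We can therefore assume that their uniform measures $\mu_i$ converge to a measure $\mu$ with support $K$. Each $P_\gam$ is integral by Proposition \ref{domination}(1), and some $P_\gam$ has positive degree, so we are in the setting of $\S$\ref{data}. Passing to the limit in Proposition \ref{domination}(2) gives
\begin{equation}\label{upper}
\|P_\gam\|_K \leq N \, \|\rho_\infty(\gam)\|^A \qquad (\gam \in \Del).
\end{equation}

Let $I$ be a compact arc of definite characters in the smooth locus of $C$, and let $S$ be the component containing it. We check the hypotheses of Proposition \ref{capacity}. All the $\mu_i$ are supported on the preimage of $H$. By Lemma \ref{open}, the points over definite characters form a relatively open subset $\mc U$ of this closed set. Hence
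\[
\mu(\mc U) \leq \liminf \mu_i(\mc U) = \liminf \df(\chi_i) = 0.
\]
So $K$ misses $\mc U$, and in particular it misses $I$.

The involution $\iota$ fixes $I$ pointwise. It therefore preserves the geometric component of $C$ containing $I$ and induces an antiholomorphic involution of $S$. Its fixed set $F \subset S$ is a disjoint union of circles containing $K \cap S$ and $I$. The quotient $S/\iota$ is a connected surface with boundary, so $S \smallsetminus F$ is either connected or has two components exchanged by $\iota$. In the second case, a small disc around a point of $I$ meets both and avoids $K$. Since $S \smallsetminus F$ is dense in $S$, it follows in both cases that $S \smallsetminus K$ is connected.

The characters in $I$ are unitary, so $\|P_\gam\|_I \leq N$. Proposition \ref{capacity} and \eqref{upper} now give
\begin{equation}\label{degree}
c \deg P_\gam \leq \log N + A \log\|\rho_\infty(\gam)\| \qquad (\gam \in \Del),
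\end{equation}
where the zero function has degree zero. Let $\chi_0 \in C(\C)$ be undistorted, and apply Lemma \ref{BW} at a point of $Y$ above $\chi_0$. Combined with \eqref{upper} and \eqref{degree}, this produces constants $A_1, A_2 > 0$ with
\begin{equation}\label{compare}
|\chi_0(\gam)| \leq A_1 \, \|\rho_\infty(\gam)\|^{A_2} \qquad (\gam \in \Del).
\end{equation}

Let $\rho_0$ be the semisimple representation with character $\chi_0$. Its image spans a semisimple algebra of matrices, on which the trace form is nondegenerate. Choose $\gam_1, \dots, \gam_t \in \Del$ whose images span that algebra. Then $\|\rho_0(\gam)\|$ is at most a constant times $\max_j |\chi_0(\gam\gam_j)|$. By \eqref{compare}, there is a constant $A_3$ such that
\[
a|\gam| - b \leq \log\|\rho_0(\gam)\| \leq A_2 \log\|\rho_\infty(\gam)\| + A_3 \qquad (\gam \in \Del).
\]
Thus the orbit map of $\rho_\infty$ is a quasi-isometric embedding.

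By Lemma \ref{stable}, the same holds for $\rho_i$ when $i$ is large. In particular $\rho_i$ has finite kernel, so Theorem \ref{known}(1) gives
\[
H^1(\Del, \mathfrak{sl}_N(\C)_{\Ad \rho_i}) = H^1(\rho_i(\Del), \mathfrak{sl}_N(\C)) = 0.
\]
Determinants are locally constant on $X$ and $\rho_i$ is irreducible, so $\chi_i$ is an isolated point of $X(\C)$. This is impossible, because $\chi_i$ lies on the curve $C$.
\end{proof}


\section{Finiteness results}\label{finiteness}

We return to the notation of $\S$\ref{groups}. The remaining results come from the following more precise statement.

\begin{thm}\label{Coxeter}
Let $\Del$ be the reflection group of a compact Coxeter simplex in real hyperbolic $n$-space whose diagram is a cycle. Suppose that $G^\sigma(u_0)$ is positive definite for some $\sigma$ and some $u_0$ on the unit circle. Then there is a $\delta > 0$ such that only finitely many $u$ on the unit circle give a lattice character with $\df(\chi_u) < \delta$.
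\end{thm}

\begin{proof}
The representation $\rho_1$ is irreducible and embeds $\Del$ as a uniform lattice in $\mathrm O(n,1)$, so $\chi_1$ is undistorted. The matrix $G^\sigma(u)$ is positive definite for all $u$ on the unit circle near $u_0$. By \eqref{cycle}, this gives an arc of definite characters on $C_\Del$. Apply Theorem \ref{main} to $B = \{\chi_u : |u| = 1\}$, noting that $\chi_u$ determines $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{triangle}]
Under the second alternative, apply Theorem \ref{Coxeter} with $u_0 = 1$. Under the first, the three angles satisfy the strict triangle inequalities and have sum less than $2\pi$. They are therefore the side lengths of a spherical triangle, and the matrix with diagonal entries $2$ and off-diagonal entries $a_1, a_2, a_3$ is positive definite. Changing the sign of $e_2$ turns it into $G(-1)$, so we can take $u_0 = -1$.
\end{proof}

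\begin{rem}
If no $G^\sigma(1)$ is definite, then the quaternion algebra of the Fuchsian $(p,q,r)$-triangle group splits at every real place. The group is then conjugate into $\PSL_2$ of a totally real field. Waterman and Maclachlan showed that finitely many compact triangle groups have this property \cite{WM}, and Calegari and Chen showed that there are eleven \cite{CC}.
\end{rem}

\begin{proof}[Proof of Corollary \ref{equilateral}]
Theorem \ref{triangle} applies to each $p \geq 4$, so it is enough to show that no nonuniform lattice occurs when $p \notin \{4, 6, 10\}$. For such $p$ there is an integer $k$ prime to $p$ with $p/3 < k < 2p/3$. Indeed, take $k = (p-1)/2$ if $p$ is odd, $k = p/2 - 1$ if $4$ divides $p$, and $k = p/2 - 2$ otherwise. Hence there is a $\sigma$ with
\[
\sigma(a_j)^2 = 4\cos^2(k\pi/p) < 1.
\]

Suppose that $\chi_u$ is a lattice character. Then $\sigma \circ \chi_u$ lies in $H$ by Proposition \ref{domination}, and \eqref{cycle} gives $|\sigma(u)| = 1$. The hermitian matrix $G^\sigma(\sigma(u))$ is strictly diagonally dominant, hence positive definite. So $\chi_u$ has a definite conjugate, and the lattice is uniform.
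\end{proof}

\begin{proof}[Proof of Theorem \ref{simplex}]
Every proper subdiagram is spherical, so $G(-1)$ is positive definite as soon as its determinant is positive. In dimension three the labels are $(p,3,q,3)$, where $(p,q)$ is one of
\[
(4,3), \quad (5,3), \quad (4,4), \quad (5,4), \quad (5,5).
\]
With $x = 2\cos(\pi/p)$ and $y = 2\cos(\pi/q)$, we have
\[
\det G(-1) = (xy + 1)^2 + 8 - 4x^2 - 4y^2.
\]
The five values are approximately $1.83$, $0.38$, $1$, $0.34$ and $0.15$. In dimension four the labels are $(4,3,3,3,3)$, and $\det G(-1) = 2\sqrt2 - 2$. Theorem \ref{Coxeter} applies in all six cases.
\end{proof}

The proof of Theorem \ref{main} uses compactness, so it gives no value for $\delta$ and no list of exceptions. Treating the remaining uniform lattices will take a further idea, because every step before the final appeal to rigidity also makes sense for $n = 1$. There, the Fuchsian $(2,3,r)$-triangle groups satisfy the conclusions of Proposition \ref{domination}, by \cite{CW}, and they accumulate at the modular group. Their Galois conjugates fill the whole definite arc of the family, so there is no arc to which Proposition \ref{capacity} could be applied. Our argument shows that any infinite sequence of lattices in the setting of Theorem \ref{main} behaves in the same way: the support of every limit measure of its Galois orbits contains every definite arc of $C$.


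\end{document}
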